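\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\ve}{\varepsilon}

\title{The Fractional Stefan Problem:\\ Optimal Regularity at the Free Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the one-phase Stefan problem $\partial_t h+(-\Delta)^s(h-L)_+=0$ in $\R^n$ with arbitrary bounded initial data. For $0<s<1/2$, and wherever the datum is locally $C^{1,1}$, we prove that the enthalpy $h$ is $C^{1,1-2s}$ in space and time and that the free boundary is a $C^{1,1}$ graph over the space variables. An expansion with an explicit coefficient shows that the exponent $1-2s$ is optimal on both sides of the front. This extends to general solutions and to all dimensions a theorem of Llorca and V\'azquez on the one-dimensional selfsimilar solution. We also find the exact regularity of that solution in the other two regimes. For $s=1/2$ we compute it in closed form. Its optimal H\"older exponent takes every value in $(1/2,1)$ as the data vary. For $s>1/2$ the optimal exponents are $s$ for the temperature and $1-s$ for the enthalpy.
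\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The problem}

Let $0<s<1$, $L>0$ and $h_0\in L^\infty(\R^n)$. The Fractional Stefan Problem asks for a bounded enthalpy $h$ such that
\begin{equation}\tag{FSP}\label{FSP}
\partial_t h+(-\Delta)^s u=0,\quad u=(h-L)_+\quad\text{in }\R^n\times(0,\infty),\qquad h(\cdot,0)=h_0 .
\end{equation}
The function $u$ is the temperature and $L$ is the latent heat. We use the normalization of \cite{LV},
\[
\LL v(x):=(-\Delta)^s v(x)=\mathrm{p.v.}\int_{\R^n}\big(v(x)-v(x+y)\big)K(y)\,dy,\qquad K(y)=|y|^{-n-2s}.
\]
A distinguished solution arises for $n=1$ from the step datum
\begin{equation}\tag{IC}\label{IC}
h_0(x)=L+P_1\quad (x\le0),\qquad h_0(x)=0\quad (x>0),
\end{equation}
with $P_1>0$. It has the form $h=H(xt^{-1/(2s)})$, $u=U(xt^{-1/(2s)})$, and its front is $x=\xi_0t^{1/(2s)}$ for some $\xi_0>0$.

\medskip\noindent{\bf Historical perspective.}
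For the Laplacian, the solution with datum \eqref{IC} is Neumann's. It is written with the error function, $\xi_0$ solves a transcendental equation, and the enthalpy jumps at the front. The regularity theory for general solutions rests on Duvaut's reduction to an obstacle problem \cite{Du} and on the work of Caffarelli and Friedman \cite{Ca,CFr}.

\medskip\noindent{\bf Preliminaries of the fractional problem.}
Continuity of the temperature is due to Athanasopoulos and Caffarelli \cite{AC}. The basic theory of \eqref{FSP} and the profile $H$ are due to del Teso, Endal and V\'azquez \cite{DEV}.

Llorca and V\'azquez \cite{LV} proved that $H\in C^{1,\alpha}(\R)$ for some $\alpha>0$ when $s<1/2$. Near $\xi_0$ they obtain $\alpha=1-2s$, and they show that this is optimal from the ice side. For $s\ge1/2$ they show that $H$ is not Lipschitz: as $\xi\to\xi_0^+$, $|H'|$ grows at least like $|\log(\xi-\xi_0)|$ if $s=1/2$, and at least like $(\xi-\xi_0)^{1-2s}$ if $s>1/2$. They leave three questions open:
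\begin{enumerate}
\item For $s<1/2$, what is the optimal regularity of $H$ in the water, and up to $\xi_0$ from that side?
\item For $s\ge1/2$, is $H$ of class $C^1$ up to $\xi_0$ from the water side?
\item Do similar results hold for more general solutions?
\end{enumerate}
We answer the first two questions completely, and the third for $s<1/2$. As in \cite{LV}, we call $s<1/2$ subcritical; the literature on obstacle problems uses the opposite convention.

\subsection{Main results}

For a solution of \eqref{FSP} put
\[
w(x,t)=\int_0^t u(x,\sigma)\,d\sigma,\qquad \Omega=\{w>0\},\qquad \tau(x)=\sup\{t\ge0: w(x,t)=0\}.
\]
Thus $\Omega=\{t>\tau(x)\}$ is the water region and $\tau(x)\in[0,\infty]$ is the melting time. A \emph{free boundary point} is a point $p_0=(x_0,t_0)\in\partial\Omega$ with $t_0>0$. We write $\nabla$ for the spatial gradient and $D=(\nabla,\partial_t)$.

\medskip\noindent{\bf Regularity in the subcritical case.}
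The first theorem holds in every dimension, and its only global assumption is that the datum is bounded.

\begin{thm}\label{main}
Let $0<s<1/2$, $n\ge1$ and $h_0\in L^\infty(\R^n)$. Let $\mathcal O$ be an open set in which $h_0$ is locally $C^{1,1}$, and let $h$ be the solution of \eqref{FSP}.
\begin{itemize}
\item[a)] \emph{Regularity.} In $\Omega\cup(\mathcal O\times(0,\infty))$ the enthalpy is locally $C^{1,1-2s}$ as a function of $(x,t)$. In particular $u$ is locally Lipschitz there.

\item[b)] \emph{Free boundary.} Let $p_0=(x_0,t_0)$ be a free boundary point with $x_0\in\mathcal O$. Near $p_0$ the free boundary is the graph $t=\tau(x)$, and $\tau$ is of class $C^{1,1}$. Moreover $h(p_0)=L$, and
\begin{equation}\label{stefan}
h_t(p_0)=\int_{\R^n}\frac{u(y,t_0)}{|x_0-y|^{n+2s}}\,dy>0,\qquad \nabla h(p_0)=-h_t(p_0)\nabla\tau(x_0).
\end{equation}

\item[c)] \emph{Optimality.} At such a point, as $p\to p_0$ through either phase,
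\begin{equation}\label{expansion}
Dh(p)=Dh(p_0)\left(1-\kappa\,\frac{|\nabla h(p_0)|^{2s}}{h_t(p_0)}\,|h(p)-L|^{1-2s}\right)+o\big(|p-p_0|^{1-2s}\big).
\end{equation}
Here $\kappa=\omega/(2s(1-2s))$ and $\omega=\int_{\R^{n-1}}(1+|y'|^2)^{-(n+2s)/2}dy'$, with $\omega=1$ if $n=1$. Hence, if $\nabla\tau(x_0)\ne0$ and $\beta>1-2s$, then $h(\cdot,t_0)$ is not $C^{1,\beta}$ up to $x_0$ from either side.
\end{itemize}
\end{thm}

Some assumption on $h_0$ is needed, because the ice keeps the singularities of the datum. For step data the discontinuity is absorbed at once by the water, and the conclusion holds everywhere.

\begin{cor}\label{step}
Let $0<s<1/2$.
\begin{itemize}
\item[a)] Let $h_0=(L+P_1)\mathbf 1_E$, where $E\subset\R^n$ is a Lipschitz domain, bounded or not. Then $h\in C^{1,1-2s}_{\rm loc}(\R^n\times(0,\infty))$, and parts b) and c) of Theorem \ref{main} hold at every free boundary point.
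\item[b)] The selfsimilar profile belongs to $C^{1,1-2s}(\R)\cap C^\infty(\R\setminus\{\xi_0\})$. We have $H'(\xi_0)<0$ and, on both sides of $\xi_0$,
\[
H'(\xi)=H'(\xi_0)\left(1-\frac{|\xi-\xi_0|^{1-2s}}{(1-2s)\,\xi_0}\right)+o\big(|\xi-\xi_0|^{1-2s}\big).
\]
\end{itemize}
\end{cor}

The proof of Theorem \ref{main} needs no regularization. We first show that $\tau$ is Lipschitz, which is true for every $s\in(0,1)$. When $s<1/2$ a barrier then shows that $w$ grows quadratically from the front, and this gives $w\in C^{1,1}$. The exponent $1-2s$ comes from the identity $h=h_0-\LL w$. A further iteration, for derivatives tangent to the front, gives $\tau\in C^{1,1}$.

\medskip\noindent{\bf Critical and supercritical cases.}
For $s=1/2$ there is an exact analogue of Neumann's solution. The symbol $\sim$ means that the quotient of the two sides tends to $1$.

\begin{thm}\label{critical}
Let $s=1/2$ and let $H$ be the profile with datum \eqref{IC}. Then $\xi_0$ is the only positive root of
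\begin{equation}\label{xi0}
\int_0^{\pi/\xi_0}\frac{\arctan y}{y}\,dy=\pi\log\Big(1+\frac L{P_1}\Big).
\end{equation}
Put
\[
\gamma=\frac12+\frac1\pi\arctan\frac{\xi_0}{\pi},\qquad Q(\xi)=\int_{\xi_0}^\infty\frac{\log|\eta-\xi|}{\eta^2+\pi^2}\,d\eta .
\]
Then $H(\xi_0)=L$ and
\begin{equation}\label{explicit}
-H'(\xi)=P_1\,|\xi-\xi_0|^{\gamma-1}e^{Q(\xi)}\cdot
\begin{cases}(\xi^2+\pi^2)^{-1},&\xi<\xi_0,\\[1mm] \xi^{-1}(\xi^2+\pi^2)^{-1/2},&\xi>\xi_0.\end{cases}
\end{equation}
Hence $H,U\in C^\gamma(\R)$, and the exponent $\gamma$ is optimal for $H$ on each side of $\xi_0$. As $P_1/L$ increases from $0$ to $\infty$, $\gamma$ increases from $1/2$ to $1$.
\end{thm}

The singularity of $H'$ is thus a power, and it appears on both sides. For $P_1=L$ one finds $\xi_0\approx0.95$ and $\gamma\approx0.59$.

\begin{thm}\label{super}
Let $1/2<s<1$ and let $H$ be the profile with datum \eqref{IC}. There is $A>0$ such that
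\begin{align*}
U(\xi)&=A(\xi_0-\xi)^s+O\big((\xi_0-\xi)^{3s-1}\big),\quad -H'(\xi)\sim sA(\xi_0-\xi)^{s-1}&&\text{as }\xi\to\xi_0^-,\\
-H'(\xi)&\sim\frac{\Gamma(s)\Gamma(1+s)}{\Gamma(2s)}\,\frac A{\xi_0}\,(\xi-\xi_0)^{-s}&&\text{as }\xi\to\xi_0^+ .
\end{align*}
Hence $U\in C^s(\R)$ and $H\in C^{1-s}(\R)$, and both exponents are optimal.
\end{thm}

The upper bound $U=O((\xi_0-\xi)^s)$ is in \cite{DEV}, and the resulting $C^{1-s}$ bound in the ice is in \cite{LV}. What is new in Theorem \ref{super} is the exact behaviour, with $A>0$. Theorems \ref{critical} and \ref{super} answer the second question in the negative.

\medskip\noindent{\bf Structure of the work.}
Section \ref{sec2} collects the tools. Section \ref{sec3} treats the melting time for all $s$. Theorem \ref{main} and Corollary \ref{step} are proved in Sections \ref{sec4} and \ref{sec5}. Sections \ref{sec6} and \ref{sec7} treat $s=1/2$ and $s>1/2$; they use only Section \ref{sec2}. Section \ref{sec8} lists what remains open.

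\medskip\noindent{\bf Comment on related results.}
The function $w$ solves a parabolic obstacle problem. For \eqref{FSP} this was observed by Chu, Kim, Kim and Nam \cite{CKKN}, who point out that a local regularity theory covering discontinuous data was not available.

The work closest to Theorem \ref{main} is that of Ros-Oton and Torres-Latorre \cite{RT}. For $s<1/2$, general kernels and obstacles $\varphi\in C_c^{2,1}(\R^n)$, they prove that solutions are $C^{1,1}$ and that the free boundary is a $C^{1,\alpha}$ graph in the time direction. For the fractional Laplacian their setting corresponds to $h_0=L-\LL\varphi$. For those data part a) of Theorem \ref{main} can be deduced from their result, but they do not include \eqref{IC}. The plan of passing from a cone of monotonicity to a barrier and then to $C^{1,1}$ bounds comes from \cite{RT}. Our estimates are local and allow any bounded datum. The $C^{1,1}$ regularity of the free boundary and the expansion \eqref{expansion} are, to our knowledge, new even for the data of \cite{RT}.

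We also borrow three devices. The splitting of the kernel is used for local estimates by Ros-Oton, Torres-Latorre and Weidner \cite{RTW}. The comparison of spatial and time derivatives with a quadratic barrier is classical in obstacle problems; see \cite{Ca}. Lower bounds for $u_t$ go back to \cite{CFr}; see \cite{BFR,ACM} for nonlocal problems with smooth data.

For $s\ge1/2$, the exponents $s$ and $\frac12+\frac1\pi\arctan(\text{speed})$ are known from the regular points of obstacle problems with smooth obstacles \cite{CF,BFR,FR,FRS}; see also \cite{Ku} for expansions with a constant drift. Those works do not determine the selfsimilar profile or its speed. The method of Section \ref{sec6} is the classical one of Carleman for singular integral equations. A similar computation gives the eigenfunctions of the Cauchy process on a half-line in \cite{KKMS}.

\section{Notation and preliminaries}\label{sec2}

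We write $p=(x,t)$, and $p+y=(x+y,t)$ for $y\in\R^n$. Equations and inequalities involving $\LL$ are understood in the sense of distributions. Fix a radial $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ in $B_{1/2}$. For $r>0$ put
\[
\LL_rv(x)=\mathrm{p.v.}\int\big(v(x)-v(x+y)\big)\chi(y/r)K(y)\,dy,\quad J_r=(1-\chi(\cdot/r))K,\quad m_r=\int J_r .
\]
Then, with convolution in the space variables,
\begin{equation}\label{split}
\LL v=\LL_rv+m_rv-J_r*v,\qquad m_r=m_1r^{-2s},\qquad \|\nabla^kJ_r\|_{L^1}=C_kr^{-k-2s}.
\end{equation}

We use the following results from \cite[Section 2 and Theorem 3.1]{DEV}. Uniqueness is due to \cite{GMP}, and continuity to \cite{AC}.

\begin{thm}\label{known}
a) For every $h_0\in L^\infty(\R^n)$, problem \eqref{FSP} has a unique bounded very weak solution. Ordered data give ordered solutions, $\|h\|_\infty\le\|h_0\|_\infty$, and $u$ is continuous for $t>0$.

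b) For the datum \eqref{IC}, the profile $H$ is continuous and nonincreasing, with $H(-\infty)=L+P_1$ and $H(+\infty)=0$. It takes the value $L$ at exactly one point $\xi_0$, and $\xi_0>0$. It satisfies
\begin{equation}\label{profile}
\xi H'=2s\,\LL U
\end{equation}
in $\mathcal D'(\R)$, and classically for $\xi\neq\xi_0$. If $s>1/2$, then $H-h_0\in L^1(\R)$.
\end{thm}

\begin{lem}\label{duvaut}
Let $f=h_0-L$ and $\mu=(L-h)_+$. Then $h=h_0-\LL w$, the function $\mu$ is nonincreasing in $t$, and $\mu=0$ a.e. in $\Omega$. Moreover,
\begin{equation}\label{obst}
w_t+\LL w\ge f,\qquad u_t+\LL u\le0\qquad\text{in }\R^n\times(0,\infty),
\end{equation}
and both are equalities in the open set $\Omega$.
\end{lem}

\begin{proof}
Integrating \eqref{FSP} in time gives $h=h_0-\LL w$. For a.e. $t_1$, the function $h(\cdot,t_1+\cdot)$ is the solution with datum $h(\cdot,t_1)$. The function $\min\{h(\cdot,t_1),L\}$ is a stationary solution with a smaller datum. By comparison, $\mu$ is nonincreasing in $t$.

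If $w(x,t)>0$, then $u(x,\cdot)>0$, and so $\mu(x,\cdot)=0$, on a set of earlier times of positive measure. Hence $\mu=0$ a.e. in $\Omega$. Finally $h-L=u-\mu$, so $w_t+\LL w=f+\mu$ and $u_t+\LL u=\mu_t$.
\end{proof}

Let $\mathcal B(x,t)$ be the fundamental solution of $\partial_t+\LL$, extended by zero for $t\le0$. It satisfies the standard bounds
\begin{equation}\label{heat}
|\nabla^k\partial_t^j\mathcal B(x,t)|\le C_k\,t^{1-j}\big(|x|+t^{1/(2s)}\big)^{-n-2s-k},\qquad j=0,1,\quad t>0.
\end{equation}
The next two lemmas are also standard. We include their short proofs.

\begin{lem}\label{interior}
Let $v$ be bounded and solve $v_t+\LL v=0$ in $\{|x-x_1|<2\rho,\ |t-t_1|<2\rho^{2s}\}$. Then all spatial derivatives of $v$ are continuous near $(x_1,t_1)$, and
\[
\rho^k|\nabla^kv(x_1,t_1)|\le C_k\sup_{|t-t_1|<\rho^{2s}}\int\frac{|v(x_1+\rho y,t)|}{1+|y|^{n+2s}}\,dy .
\]
\end{lem}

\begin{proof}
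By scaling let $\rho=1$. Take $\zeta\in C_c^\infty(B_1\times(-1,1))$ equal to $1$ near the origin. Then $(\partial_t+\LL)(\zeta\mathcal B)=\delta_0+\mathcal R$, where $\mathcal R=-(\partial_t+\LL)((1-\zeta)\mathcal B)$ vanishes for $t\notin[0,1]$. By \eqref{heat}, $|\nabla^k\mathcal R|\le C_k(1+|x|)^{-n-2s}$. Convolving the equation with $\zeta\mathcal B$ in space and time gives $v=-\mathcal R*_{x,t}v$ near $(x_1,t_1)$.
\end{proof}

For the selfsimilar solution we have $\Omega=\{x<\xi_0t^{1/(2s)},\ t>0\}$, and \eqref{profile} gives
\begin{equation}\label{ice}
-H'(\xi)=\frac{2s}{\xi}\int_{-\infty}^{\xi_0}\frac{U(\eta)}{(\xi-\eta)^{1+2s}}\,d\eta\qquad(\xi>\xi_0).
\end{equation}
This formula and Lemma \ref{interior} show that, for all $s\in(0,1)$,
\begin{equation}\label{smooth}
H\in C^\infty(\R\setminus\{\xi_0\}),\ \text{with each derivative bounded outside any neighbourhood of }\xi_0 .
\end{equation}
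Being continuous and monotone, $H$ is therefore absolutely continuous.

\begin{lem}\label{touch}
Let $z$ be bounded and continuous for $t$ near $\bar t$, and let $z_t+\LL z\le N$ near $\bar p=(\bar x,\bar t)$. Let $\psi$ be continuous, and smooth near $\bar p$. If the maximum of $z-\psi$ over $\overline B_{2r}(\bar x)\times[\bar t-\delta,\bar t]$ is attained at $\bar p$ for some $\delta>0$, then
\[
\psi_t+\LL_r\psi+m_rz\le N+J_r*z\qquad\text{at }\bar p .
\]
\end{lem}

\begin{proof}
Adding $\ve|p-\bar p|^2$ to $\psi$ makes the maximum strict. The mollifications $z^j$ of $z$ satisfy the inequality pointwise near $\bar p$, and $z^j-\psi$ attains its maximum over the cylinder at points $p_j\to\bar p$. At $p_j$ we have $z^j_t\ge\psi_t$ and $\LL_rz^j\ge\LL_r\psi$. Use \eqref{split}, then let $j\to\infty$ and $\ve\to0$.
\end{proof}

Taking $\psi=\ve(Ct+(1+|x|^2)^{s/2})$ gives the usual \emph{comparison principle}: if $z$ is bounded and continuous in $\R^n\times[t_1,t_2]$, $z(\cdot,t_1)\le0$, and $z_t+\LL z\le0$ in $\{z>0\}$, then $z\le0$.

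The following lemma localizes our estimates. It will be applied to differences of $w$ of order $k$.

\begin{lem}\label{local}
Let $k\in\{1,2\}$, $0<R\le1$ and $N>0$. Let $z$ be bounded and continuous in $\R^n\times[0,T]$, with $z(\cdot,0)=0$. Suppose that
\[
z_t+\LL z\le N\ \text{ in }\{z>N\}\cap\big(B_R(x_0)\times(0,T)\big),\qquad J_r*z\le Nr^{-k-2s}\ \text{ for }0<r<1.
\]
Then $z\le C(n,s,R)\,N$ in $B_{R/2}(x_0)\times[0,T]$.
\end{lem}

\begin{proof}
Let $d(x)=R^2-|x-x_0|^2$ and $T'<T$. Let $A$ be the maximum of $zd^k$ over $\overline B_R(x_0)\times[0,T']$, attained at $\bar p$. It suffices to show that $A\le CN$, so suppose $A>N$. Then $z(\bar p)>N$, $\bar t>0$ and $\bar d:=d(\bar x)>0$.

Put $\psi=Ad^{-k}$ and $r=\theta\bar d$ with $\theta\le1/8$. In $B_{2r}(\bar x)$ we have $d\ge\bar d/2$, and hence $|\nabla^2\psi|\le C\bar d^{-2}\psi(\bar x)$. Therefore
\[
|\LL_r\psi(\bar x)|\le C\theta^2r^{-2s}\psi(\bar x)\le\tfrac12m_r\psi(\bar x)
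\]
if $\theta=\theta(n,s)$ is small. Since $z(\bar p)=\psi(\bar x)$, Lemma \ref{touch} gives $\frac12m_rA\bar d^{-k}\le2Nr^{-k-2s}$. That is, $A\le4N/(m_1\theta^k)$.
\end{proof}

\section{Lipschitz continuity of the melting time}\label{sec3}

In this section $s\in(0,1)$ is arbitrary. We fix a free boundary point $p_0=(x_0,t_0)$ and put $T=2t_0+1$. We first show that the water sends a definite amount of heat to the points near $p_0$.

\begin{lem}\label{source}
There are $r_0,c_0>0$ such that $J_r*u\ge c_0$ in $B_{r_0}(x_0)\times[t_0/2,T]$ for every $r\le r_0$.
\end{lem}

\begin{proof}
If $u$ vanished for all $t<t_0/2$, then $h_0\le L$, the solution would be stationary, and $\Omega$ would be empty. So there are $t_1<t_0/2$ and a closed ball $B'$ with $u(\cdot,t_1)>0$ on $B'$. Then $B'\times[t_1,\infty)\subset\Omega$. Also $x_0\notin B'$, because $w(x_0,t_0)=0$.

Take a smooth $\zeta\ge0$, not identically zero, supported in $B'$. The continuous function $\LL\zeta$ is negative wherever $\zeta=0$. By compactness of the support, $\LL\zeta\le C\zeta$ in $\R^n$. Hence, for $t>t_1$,
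\[
\frac d{dt}\int u\zeta=-\int u\,\LL\zeta\ge-C\int u\zeta .
\]
It follows that $\int_{B'}u(\cdot,t)\ge c>0$ for $t_1\le t\le T$. Take $r_0=\frac12\operatorname{dist}(x_0,B')$.
\end{proof}

\begin{prop}\label{lip}
If $h_0$ is Lipschitz near $x_0$, then $\tau(x_0)=t_0$ and $\tau$ is Lipschitz near $x_0$.
\end{prop}

\begin{proof}
Let $h_0$ be Lipschitz in $B_{2R}(x_0)$, with $R\le1$, and let $|e|\le R$.

\smallskip\noindent\underline{\it Step 1}: \emph{a Lipschitz bound for $w$.} Put $z_0=w(x+e,t)-w(x,t)$. Where $z_0>0$ we have $(x+e,t)\in\Omega$. For $x\in B_R(x_0)$, \eqref{obst} then gives
\[
(\partial_t+\LL)z_0\le f(x+e)-f(x)\le C|e|.
\]
Moving the difference onto the kernel gives $|J_r*z_0|\le C|e|r^{-1-2s}$ for $t\le T$. By Lemma \ref{local},
\begin{equation}\label{wlip}
z_0\le N_1|e|\qquad\text{in }B_{R/2}(x_0)\times[0,T].
\end{equation}

\smallskip\noindent\underline{\it Step 2}: \emph{a cone of monotonicity.} Let $4\delta=\min\{R/2,r_0,t_0\}$. We claim that, for $M$ large and $|e|\le1/M$,
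\begin{equation}\label{cone}
w(x_1+e,t_1)\le w(x_1,t_1+M|e|)\qquad\text{if }|x_1-x_0|\le\delta,\ |t_1-t_0|\le\delta .
\end{equation}
Let $e\neq0$, $p_1=(x_1,t_1)$, and
\[
z=w(x+e,t)-w(x,t+M|e|),\qquad \psi=N_1|e|\,\delta^{-2}|p-p_1|^2 .
\]
Suppose that $z-\psi$ has a positive maximum over $\overline B_{3\delta}(x_1)\times[t_1-\delta,t_1]$, attained at $\bar p$. Since $z\le z_0$, \eqref{wlip} gives $|\bar p-p_1|<\delta$. Since $z(\bar p)>0$, we have $z_t+\LL z\le C|e|$ near $\bar p$, as in Step 1. By Lemma \ref{source},
\[
J_\delta*z=J_\delta*z_0-\int_t^{t+M|e|}J_\delta*u\,d\sigma\le C|e|-c_0M|e|\qquad\text{at }\bar p .
\]
Also $|\psi_t|+|\LL_\delta\psi|\le C|e|$ at $\bar p$. Lemma \ref{touch} with $r=\delta$ gives $c_0M\le C$, with $C$ independent of $M$, $e$ and $p_1$. This is false for large $M$. Hence $z(p_1)\le0$, which is \eqref{cone}.

\smallskip\noindent\underline{\it Step 3}: Since $w(p_0)=0$, \eqref{cone} gives $\tau(x)\ge t_0-M|x-x_0|$ for $x$ near $x_0$. Since $p_0$ is a limit of points of $\Omega$, it also gives $\tau(x)\le t_0+M|x-x_0|$. For $x,x'$ near $x_0$ we may therefore apply \eqref{cone} with $t_1\downarrow\tau(x')$. We get $\tau(x)\le\tau(x')+M|x-x'|$.
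\end{proof}

\section{Subcritical case. $C^{1,1-2s}$ regularity}\label{sec4}

In this section and the next one, $0<s<1/2$.

\subsection{The contribution of distant points}

Nothing is assumed about $h_0$ outside $\mathcal O$. We must therefore control the time regularity of $J_r*u$ for an arbitrary bounded datum.

\begin{lem}\label{tail}
Let $0<t_1<T$. Then $u_t\ge-C$ in $\R^n\times(t_1,T)$. For every $r>0$, the function $J_r*u$ is Lipschitz in $\R^n\times[t_1,T]$.
\end{lem}

\begin{proof}
\underline{\it Step 1}: \emph{an energy estimate.} For small $k>0$ let $v(t)=w(t+k)-w(t)$. Then $0\le v\le Ck$, $v_t=u(t+k)-u(t)$, and
\[
\LL v=h(t)-h(t+k)=-v_t-\big(\mu(t)-\mu(t+k)\big).
\]
The last bracket is nonnegative. Where it is positive we have $u(t)=0$, and so $v_t\ge0$. Hence, almost everywhere,
\begin{equation}\label{signs}
v\,\LL v\le-v\,v_t,\qquad v_t\,\LL v\le-v_t^2 .
\end{equation}

Let $B$ be any unit ball. Let $\eta$ be a translate of a fixed smooth cutoff, with $\eta=1$ on $B$, and put $V=\eta v$. Then $\LL V=\eta\LL v+F$, where
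\[
F(x)=\int\big(\eta(x)-\eta(x+y)\big)v(x+y)K(y)\,dy,\qquad \|F\|_{L^2}\le Ck .
\]
The bound uses $2s<1$. The functions $V$, $V_t$ and $\LL V$ are bounded in $L^2(\R^n)$ uniformly in $t$. So $\mathcal E(t)=\int V\LL V\ge0$ is Lipschitz, and $\mathcal E'=2\int V_t\,\LL V$. From \eqref{signs} we get
\[
\mathcal E+\frac12\frac d{dt}\|V\|_{L^2}^2\le Ck^2,\qquad \mathcal E'+\|V_t\|_{L^2}^2\le Ck^2 .
\]
The first inequality gives $\int_0^T\mathcal E\le Ck^2$. Multiplying the second by $t$ and integrating, we find
\begin{equation}\label{energy}
\int_0^Tt\,\|v_t\|_{L^2(B)}^2\,dt\le Ck^2,\qquad\text{with $C$ independent of $B$.}
\end{equation}

\smallskip\noindent\underline{\it Step 2}: \emph{a pointwise estimate.} Let
\[
Z(t)=2w(t+k)-w(t)-w(t+2k)=-\int_t^{t+k}v_t\,d\sigma .
\]
By \eqref{energy}, $\int_{t_1/4}^{t_1/2}\|Z(\sigma)\|_{L^1(B)}\,d\sigma\le Ck^2$ for every unit ball $B$. Where $Z>0$ we have $w(t+k)>0$, so \eqref{obst} gives $Z_t+\LL Z\le0$ there. By the comparison principle,
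\[
Z(t)\le\mathcal B(\cdot,t-\sigma)*Z_+(\sigma)\qquad(\sigma<t).
\]
We average over $\sigma\in(t_1/4,t_1/2)$ and use \eqref{heat}. This gives $Z\le Ck^2$ for $t_1\le t\le T$. Letting $k\to0$, we obtain $u_t=w_{tt}\ge-C$.

Together with \eqref{obst} this yields $-Cm_r\le\partial_t(J_r*u)\le-(\LL J_r)*u\le C$. The spatial gradient $(\nabla J_r)*u$ is bounded as well.
\end{proof}

\subsection{Estimates near the free boundary}

Let $p_0=(x_0,t_0)$ be a free boundary point with $x_0\in\mathcal O$, and let $T=2t_0+1$. By Proposition \ref{lip} there are $\delta\le1$ and $M\ge1$ such that, in $B_\delta(x_0)$, the datum $h_0$ is $C^{1,1}$, $\tau$ is $M$-Lipschitz and $\tau\ge t_0/2$.

\begin{lem}\label{growth}
There is $A$ such that $u\le A(t-\tau(x))_+$ in $B_{\delta/2}(x_0)\times(0,T]$.
\end{lem}

\begin{proof}
Since $2s<1$, we can choose $r\le\delta/6$ with $(M+1)\int_{B_r}|y|K(y)\,dy\le1/2$. Let $P=\|u\|_\infty$ and $A>\max\{P/r,2m_rP\}$. For $x_1\in B_{\delta/2}(x_0)$ and $\ve>0$ put
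\[
\psi=A\Big(t-\tau(x_1)+(M+1)\sqrt{|x-x_1|^2+\ve^2}\Big)_+ .
\]
At the points of $\Omega$ with $x\in B_\delta(x_0)$ we have $\psi>A|x-x_1|$. In particular $\psi$ is smooth there.

Suppose that $u-\psi$ has a positive maximum over $\overline B_{3r}(x_1)\times[t_0/4,T]$, attained at $\bar p$. Then $\bar p\in\Omega$, so $\bar t>t_0/2$ and $|\bar x-x_1|<P/A<r$. At $\bar p$ we have $\psi_t=A$ and $|\LL_r\psi|\le A/2$. Lemma \ref{touch} gives $A/2\le J_r*u\le m_rP$, a contradiction. So $u\le\psi$ in this cylinder. Put $x=x_1$ and let $\ve\to0$. For $t<t_0/4$ the claim is trivial, since $u=0$ there.
\end{proof}

\begin{prop}\label{C11}
The function $Dw=(\nabla w,u)$ is Lipschitz in $(x,t)$ near $p_0$.
\end{prop}

\begin{proof}
Let $|e|\le\delta/4$ and $z=\pm\big(w(x+e,t)+w(x-e,t)-2w(x,t)\big)$. Consider $x\in B_{\delta/4}(x_0)$ and $t\le T$.

If one of the three points $(x,t)$, $(x\pm e,t)$ lies outside $\Omega$, then $t-\tau\le2M|e|$ at all three. Lemma \ref{growth} gives $w\le\frac A2(t-\tau)_+^2$, and so $|z|\le C|e|^2$. On the open set where all three lie in $\Omega$, the function $z_t+\LL z$ is a second difference of $h_0$, and is at most $C|e|^2$. Moreover $|J_r*z|\le C|e|^2r^{-2-2s}$ by \eqref{split}.

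We can thus apply Lemma \ref{local} with $k=2$ and $N=C|e|^2$. It shows that $\nabla^2w$ is bounded in $B_{\delta/8}(x_0)\times[0,T]$.

For small $r$ we write
\begin{equation}\label{hw}
h=h_0-\LL_rw-m_rw+J_r*w .
\end{equation}
Since $2s<1$, the operator $\LL_r$ maps Lipschitz functions to bounded ones. Hence $\nabla h$ is bounded near $p_0$, and so is $\nabla u$. For the same reason $h_t=-\LL_ru-m_ru+J_r*u$ is then bounded near $p_0$, and so is $u_t$. Since $\nabla w_t=\nabla u$, all second derivatives of $w$ are bounded near $p_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part a)]
Let $\mathcal N$ be a ball of radius $4r$ in space-time, compactly contained in $\mathcal O\times(0,\infty)$, in which $Dw$ is Lipschitz. Differentiating \eqref{hw}, we get in the concentric ball of radius $2r$
\begin{equation}\label{Dh}
Dh=\Psi-\LL_rDw,\qquad \Psi=Dh_0-m_rDw+\big((\nabla J_r)*w,\ J_r*u\big).
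\end{equation}
By Lemma \ref{tail}, $\Psi$ is Lipschitz. For a Lipschitz function $q$ we have
\begin{equation}\label{four}
|q(p)-q(p+y)-q(p')+q(p'+y)|\le C\min\{|y|,|p-p'|\}.
\end{equation}
Integrating against $\chi(y/r)K(y)$ gives $|\LL_rq(p)-\LL_rq(p')|\le C|p-p'|^{1-2s}$. So $Dh\in C^{1-2s}$ in the smaller ball.

This applies near every free boundary point over $\mathcal O$, by Proposition \ref{C11}. It also applies near every point of $\mathcal O\times(0,\infty)$ outside $\overline\Omega$, where $w$ vanishes.

In $\Omega$ we have $h=L+u$, and the spatial derivatives of $u$ are locally bounded by Lemma \ref{interior}. The equation $u_t=-\LL_ru-m_ru+J_r*u$ shows that $u_t$ and $\nabla u_t$ are locally bounded. By the same equation and Lemma \ref{tail}, so is $u_{tt}$. Hence $h\in C^{1,1}_{\rm loc}(\Omega)$.
\end{proof}

\section{Subcritical case. Lateral regularity and the free boundary}\label{sec5}

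Let $p_0$ be a free boundary point over $\mathcal O$. Near $p_0$ the enthalpy is continuous, with $h\ge L$ above the graph of $\tau$ and $h\le L$ below it. So $h=L$ on the graph. Since $u(p_0)=0$, the equation $h_t=-\LL u$ gives the first formula in \eqref{stefan}, and Lemma \ref{source} gives $h_t(p_0)\ge c_0$. By the implicit function theorem, $\tau$ is $C^{1,1-2s}$ near $x_0$ and the second formula in \eqref{stefan} holds.

\subsection{The expansion on both sides}

\begin{proof}[Proof of Theorem \ref{main}, part c)]
Write $Dh(p_0)=(b,a)$, and let $\ell(X,S)=b\cdot X+aS$. Near $p_0$ we have $u=(h-L)_+$. In $\Omega$ we have $\nabla w=\int_{\tau(x)}^t\nabla h\,d\sigma$, and outside $\Omega$ we have $\nabla w=0$. Also $a(t-\tau(x))=\ell(p-p_0)+o(|p-p_0|)$. Hence, as $\rho\to0$,
\[
q_\rho(P):=\rho^{-1}Dw(p_0+\rho P)\longrightarrow a^{-1}Dh(p_0)\,\ell(P)_+
\]
locally uniformly in $P\in\R^{n+1}$. Since $Dw(p_0)=0$, \eqref{Dh} gives for $|P|\le1$
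\[
\frac{Dh(p_0+\rho P)-Dh(p_0)}{\rho^{1-2s}}=O(\rho^{2s})-\int\big[q_\rho(P)-q_\rho(P+y)+q_\rho(y,0)\big]\chi(\rho y/r)K(y)\,dy .
\]
By \eqref{four} the bracket is bounded by $C\min\{|y|,1\}$ on the support of the cutoff. By dominated convergence, the integral tends, uniformly for $|P|\le1$, to $a^{-1}Dh(p_0)\,I(\ell(P))$, where
\[
I(\lambda)=\int\big[\lambda_+-(\lambda+b\cdot y)_++(b\cdot y)_+\big]K(y)\,dy .
\]
The even part in $y$ of the last bracket is $\frac12\min\{|\lambda|,|b\cdot y|\}$. Integrating first over the directions orthogonal to $b$, we get
\[
I(\lambda)=\omega\int_0^\infty\min\{|\lambda|,|b|\sigma\}\,\frac{d\sigma}{\sigma^{1+2s}}=\kappa\,|b|^{2s}|\lambda|^{1-2s}.
\]
Since $h(p)-L=\ell(p-p_0)+o(|p-p_0|)$, this proves \eqref{expansion}.

If $\nabla\tau(x_0)\ne0$, then $b\ne0$. At $p=(x_0\pm\ve b,t_0)$, formula \eqref{expansion} gives $|\nabla h(p)-b|\sim c\,\ve^{1-2s}$ with $c>0$, for either sign.
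\end{proof}

\subsection{$C^{1,1}$ regularity of the free boundary}

According to \eqref{expansion}, the leading singular term of $Dh$ is parallel to $Dh(p_0)$. So derivatives tangent to the front should be more regular than the others. We prove this by iteration.

\begin{proof}[Proof of Theorem \ref{main}, part b)]
It remains to show that $\nabla\tau$ is Lipschitz. Fix a small ball $\mathcal N$ as in \eqref{Dh}, centred on the free boundary. Let $p_0=(x_0,t_0)$ be any free boundary point close to its centre. All constants below are independent of $p_0$. For $1\le j\le n$ put
\[
\nu=(e_j,\partial_j\tau(x_0)),\qquad q=\nu\cdot Dw,\qquad G=\nu\cdot Dh=\nu\cdot\Psi-\LL_rq .
\]
The function $q$ is Lipschitz and vanishes outside $\Omega$. We have $G(p_0)=0$ by \eqref{stefan}, and $q_t=G$ in $\Omega$. Thus, pointwise near $p_0$,
\begin{equation}\label{qeq}
q_t+\LL_rq=\nu\cdot\Psi\qquad\text{in }\Omega .
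\end{equation}
Consider the statement
\[
(\mathrm P_\beta)\qquad |Dq(p)|\le C|p-p_0|^\beta\quad\text{for a.e. }p\in\mathcal N .
\]
Proposition \ref{C11} gives $(\mathrm P_0)$. Assume $(\mathrm P_\beta)$ with $0\le\beta<1$ and $\beta\ne2s$, and put $\beta'=\min\{1,\beta+1-2s\}$. We prove $(\mathrm P_{\beta'})$. It is enough to work at small distances $\rho$ from $p_0$.

\smallskip\noindent\underline{\it Step 1}: \emph{the time derivative.} For $|p-p_0|\le\rho$ and $|y|\le r$, the statement $(\mathrm P_\beta)$ gives
\[
|q(p)-q(p+y)-q(p_0)+q(p_0+y)|\le C\min\{|y|,\rho\}\,(|y|+\rho)^\beta .
\]
Integrating against $\chi(y/r)K(y)$, and using that $\Psi$ is Lipschitz, we obtain
\begin{equation}\label{Gbound}
|G(p)|\le C\rho\,(1+\rho^{\beta-2s})\le C\rho^{\beta'} .
\end{equation}
Hence $|q_t|\le C\rho^{\beta'}$ and $|q|\le C\rho^{\beta'}(t-\tau(x))_+$ at distance $O(\rho)$ from $p_0$.

\smallskip\noindent\underline{\it Step 2}: \emph{the space derivatives.} Let $0<|e|\le\rho$ and $z=\pm(q(p+e)-q(p))/|e|$. Put
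\[
t_-=t_0-4M\rho,\qquad \mathcal Q=\overline B_{3\rho}(x_0)\times[t_-,t_0+\rho].
\]
For $p\in\mathcal Q$ we have the following facts.
\begin{itemize}
\item[(i)] $z(p)=0$ if $t=t_-$.
\item[(ii)] $|z(p+y)|\le C_1(\rho+|y|)^\beta$ for $|y|\le r$, by $(\mathrm P_\beta)$.
\item[(iii)] If $p\notin\Omega$ or $p+e\notin\Omega$, then $t-\tau\le M|e|$ at both points. So $|z(p)|\le C_2\rho^{\beta'}$, by Step 1.
\item[(iv)] If both points lie in $\Omega$, then $z_t+\LL_rz\le C$ at $p$, by \eqref{qeq}.
\end{itemize}
For $x_1\in B_\rho(x_0)$ and $A>0$ let
\[
\psi=C_2\rho^{\beta'}+C_1\rho^{\beta-2}|x-x_1|^2+A(t-t_-).
\]
Suppose that $z-\psi$ has a positive maximum over $\mathcal Q$, attained at $\bar p$. By (i) and (ii), $\bar t>t_-$ and $|\bar x-x_1|<\rho$. By (iii), we are in case (iv). At $\bar p$ we have $z_t\ge A$.

To estimate $\LL_rz(\bar p)$ from below, we use for $|y|<\rho$ that
\[
z(\bar p)-z(\bar p+y)\ge\psi(\bar p)-\psi(\bar p+y)\ge-C\rho^{\beta-1}|y| .
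\]
For $\rho\le|y|\le r$ we use (ii). This gives $\LL_rz(\bar p)\ge-C(1+\rho^{\beta-2s})$. By (iv), $A\le C_3(1+\rho^{\beta-2s})$, with $C_3$ independent of $A$.

Taking $A=2C_3(1+\rho^{\beta-2s})$, we conclude that $z\le\psi$ in $\mathcal Q$. In particular $z(x_1,t)\le C\rho^{\beta'}$ for $|t-t_0|\le\rho$. Together with Step 1 this proves $(\mathrm P_{\beta'})$.

\smallskip\noindent\underline{\it Step 3}: We iterate, lowering $\beta$ slightly if it equals $2s$. After finitely many steps we reach $\beta'=1$, and then \eqref{Gbound} reads $|G(p)|\le C|p-p_0|$. At $p=(x,\tau(x))$, \eqref{stefan} gives
\[
G(p)=h_t(p)\big(\partial_j\tau(x_0)-\partial_j\tau(x)\big).
\]
Since $h_t\ge c_0$ on the front near the centre of $\mathcal N$, we obtain $|\nabla\tau(x)-\nabla\tau(x_0)|\le C|x-x_0|$.
\end{proof}

\subsection{Step data}

\begin{proof}[Proof of Corollary \ref{step}]
a) We apply Theorem \ref{main} with $\mathcal O=\R^n\setminus\overline E$. It suffices to show that $\overline E\times(0,\infty)\subset\Omega$.

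Let $B_\rho(y_0)\subset E$, and put $\phi=c\,t\,\chi((x-y_0)/\rho)$. If $c=c(n,s,P_1)$ is small, then $\phi_t+\LL\phi\le P_1=f$ in $B_\rho(y_0)\times(0,\rho^{2s})$. By \eqref{obst} and the comparison principle, $\phi\le w$ for $t\le\rho^{2s}$. Hence
\[
w(\cdot,t)\ge c\rho^{2s}\quad\text{in }B_{\rho/2}(y_0),\qquad\text{for }t\ge\rho^{2s}.
\]
Let $x\in\overline E$ and $t>0$. For all small $\rho$, the set $E\cap B_\rho(x)$ contains a ball of radius comparable to $\rho$. So $\int_{B_\rho}w(x+y,t)K(y)\,dy$ does not tend to $0$ with $\rho$, and therefore $\int w(x+y,t)K(y)\,dy=\infty$.

Suppose that $w(x,t)=0$. By \eqref{obst} we may apply Lemma \ref{touch} with $z=-w$, $\psi=0$ and $N=L$. It gives $J_r*w(x,t)\le L$ for all $r>0$. Letting $r\to0$ we reach a contradiction.

b) Part a) and \eqref{smooth} give the regularity. At $p_0=(\xi_0,1)$ we have $\nabla h=H'(\xi_0)$ and $h_t=-\xi_0H'(\xi_0)/(2s)>0$. Insert these values and $|H(\xi)-L|\sim|H'(\xi_0)||\xi-\xi_0|$ in \eqref{expansion}.
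\end{proof}

\section{Critical case. The explicit solution}\label{sec6}

\begin{proof}[Proof of Theorem \ref{critical}]
Let $g=-U'$. This function is nonnegative, vanishes for $\xi>\xi_0$, and has integral $P_1$. After an integration by parts, \eqref{profile} becomes
\begin{equation}\label{hilbert}
-\xi H'(\xi)=\mathrm{p.v.}\int\frac{g(\eta)}{\xi-\eta}\,d\eta\qquad(\xi\ne\xi_0).
\end{equation}
We have $g>0$ in $(-\infty,\xi_0)$. Indeed, differentiating \eqref{profile} gives $g+\xi g'=\LL g$ there. At a zero of $g$ the left side would vanish and the right side would be negative.

\smallskip\noindent\underline{\it Step 1}: \emph{the profile.} For $\operatorname{Im}z>0$ let
\[
G(z)=\int\frac{g(\eta)}{z-\eta}\,d\eta,\qquad W(z)=\frac{(z+i\pi)\,G(z)}{P_1}.
\]
By \eqref{smooth}, both functions extend continuously to $\R\setminus\{\xi_0\}$. By \eqref{hilbert} and Plemelj's formula, $G(\xi)=(\xi-i\pi)g(\xi)$ for $\xi<\xi_0$, and $G(\xi)=\xi|H'(\xi)|>0$ for $\xi>\xi_0$. Thus
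\begin{equation}\label{Wb}
P_1W(\xi)=\begin{cases}(\xi^2+\pi^2)\,|H'(\xi)|,&\xi<\xi_0,\\ (\xi+i\pi)\,\xi\,|H'(\xi)|,&\xi>\xi_0.\end{cases}
\end{equation}

Since $\operatorname{Im}G<0$, the function $\arg W=\arg(z+i\pi)+\arg G$ is harmonic in the upper half-plane and takes values in $(-\pi,\pi)$. Its boundary values are $0$ for $\xi<\xi_0$ and $\pi\vartheta(\xi)$ for $\xi>\xi_0$, where
\[
\vartheta(\xi)=\frac1\pi\arctan\frac\pi\xi .
\]
Being bounded, $\arg W$ is the Poisson integral of these values. This determines $\log W$ up to a real constant, and the constant is fixed by $W(iy)\to1$ as $y\to\infty$. We obtain
\begin{equation}\label{logW}
\log W(z)=\int_{\xi_0}^\infty\frac{\vartheta(\eta)}{\eta-z}\,d\eta=(\gamma-1)\log(\xi_0-z)+\int_{\xi_0}^\infty\frac{\log(\eta-z)}{\eta^2+\pi^2}\,d\eta .
\end{equation}
The second equality is an integration by parts, with $\vartheta(\xi_0)=1-\gamma$ and $\vartheta'(\eta)=-(\eta^2+\pi^2)^{-1}$. Taking real parts on the real axis gives $|W(\xi)|=|\xi-\xi_0|^{\gamma-1}e^{Q(\xi)}$. Together with \eqref{Wb}, this is \eqref{explicit}.

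\smallskip\noindent\underline{\it Step 2}: \emph{the position of the front.} By \eqref{logW} we have $0<\arg W<\pi/2$. So $W$ maps the upper half-plane into itself and has a Herglotz representation
\[
W(z)=c_1+c_2z+\int\Big(\frac1{\eta-z}-\frac\eta{1+\eta^2}\Big)\,dm(\eta).
\]
Away from $\xi_0$ the measure $m$ has density $\pi^{-1}\operatorname{Im}W$. By \eqref{Wb}, this is $0$ for $\eta<\xi_0$ and $\eta|H'(\eta)|/P_1$ for $\eta>\xi_0$. There is no atom at $\xi_0$, because $\gamma>0$. Since $\int\eta^{-1}dm=L/P_1$ is finite and $W(iy)\to1$, the representation reduces to
\[
W(z)=1+\frac1{P_1}\int_{\xi_0}^\infty\frac{\eta\,|H'(\eta)|}{\eta-z}\,d\eta .
\]
Letting $z\to0$ here and in \eqref{logW}, we get
\[
\log\Big(1+\frac L{P_1}\Big)=\int_{\xi_0}^\infty\frac{\vartheta(\eta)}\eta\,d\eta .
\]
The substitution $y=\pi/\eta$ turns this into \eqref{xi0}.

The left side of \eqref{xi0} decreases strictly from $\infty$ to $0$ as $\xi_0$ increases. So the root is unique, and it increases from $0$ to $\infty$ with $P_1/L$. This gives the statement on $\gamma$. Finally $Q$ is continuous, so the assertions on H\"older regularity follow from \eqref{explicit} and \eqref{smooth}.
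\end{proof}

\section{Supercritical case. Optimal regularity}\label{sec7}

\begin{proof}[Proof of Theorem \ref{super}]
Put $V(y)=U(\xi_0-y)$, $g=V'\ge0$ and $F=\LL V$. Then $V=0$ for $y\le0$, and $g\in L^1(\R)$. Also $F\in L^1(\R)$, by \eqref{profile} and the identity $\int|\xi H'|=\int|H-h_0|<\infty$. For $y>0$, equation \eqref{profile} reads
\begin{equation}\label{Veq}
\LL V+bV'=0,\qquad b(y)=\frac{\xi_0-y}{2s}.
\end{equation}

\smallskip\noindent\underline{\it Step 1}: \emph{factorization.} For $0<\alpha<1$ define
\[
I_\pm^\alpha\phi(y)=\frac1{\Gamma(\alpha)}\int_0^\infty\sigma^{\alpha-1}\phi(y\mp\sigma)\,d\sigma .
\]
If $\phi\in L^1$, the Fourier transform of $I_\pm^\alpha\phi$ is the locally integrable function $(\pm ik)^{-\alpha}\hat\phi(k)$. The symbol of $\LL$ is $c_s|k|^{2s}=c_s(ik)^s(-ik)^s$, with $c_s>0$. So $(-ik)^{-s}\hat F=c_s(ik)^{s-1}\hat g$ for $k\ne0$, and therefore
\[
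\psi:=I_+^{1-s}g=c_s^{-1}I_-^sF\quad\text{a.e.}
\]
The function $\psi$ is nonnegative and vanishes for $y<0$. By Tonelli's theorem, $V=I_+^s\psi$. For $y>0$, \eqref{Veq} gives
\begin{equation}\label{psi}
\psi(y)=-\frac1{c_s\Gamma(s)}\int_y^\infty(z-y)^{s-1}b(z)g(z)\,dz .
\end{equation}
Since $bg\ge0$ in $(0,\xi_0)$ and $bg\in L^1$, this shows that $0\le\psi\le C$ in $(0,\xi_0/2)$. As $V$ is bounded, we recover the estimate $V\le Cy_+^s$ of \cite{DEV}, valid for all $y$.

\smallskip\noindent\underline{\it Step 2}: \emph{the expansion in the water.} Let $y>0$ be small. We apply Lemma \ref{interior} to $u$ at $(\xi_0-y,1)$, with $\rho=y/4$. For $|t-1|<2\rho^{2s}$ the front moves by $O(\rho^{2s})=o(\rho)$, so the cylinder lies in $\Omega$. For these times Step 1 gives $u(\xi_0-y+\rho Y,t)\le C\rho^s(1+|Y|)^s$. Hence
\begin{equation}\label{Vder}
g(y)\le Cy^{s-1},\qquad |V''(y)|\le Cy^{s-2}.
\end{equation}

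Since $2s-2>-1$, the integral in \eqref{psi} converges at $y=0$. Let $\psi_0$ be the resulting value. We split the integrals at $z=2y$, and use $|(z-y)^{s-1}-z^{s-1}|\le Cyz^{s-2}$ for $z>2y$. This gives
\[
|\psi(y)-\psi_0|\le C\int_y^{2y}(z-y)^{s-1}z^{s-1}dz+C\int_0^{2y}z^{2s-2}dz+Cy\int_{2y}^1z^{2s-3}dz+Cy\le Cy^{2s-1}.
\]
Applying $I_+^s$, we find
\[
V(y)=Ay^s+O(y^{3s-1}),\qquad A=\psi_0/\Gamma(1+s).
\]
By \eqref{Vder}, the functions $\rho^{-s}V(\rho\,\cdot)$ converge in $C^1_{\rm loc}(0,\infty)$ as $\rho\to0$. So $y^{1-s}V'(y)\to sA$.

\smallskip\noindent\underline{\it Step 3}: \emph{$A$ is positive.} For $0<\beta<2s$ and $y>0$ we have $\LL y_+^\beta=c(\beta)y^{\beta-2s}$, where
\[
c(\beta)=\frac1{2s}+\int_0^1\frac{(1-z^\beta)(1-z^{2s-1-\beta})}{(1-z)^{1+2s}}\,dz .
\]
It is classical that $c(s)=0$. Differentiating under the integral shows that $c$ is strictly decreasing for $\beta>s-1/2$. Fix $0<\delta<2s-1$, so that $c(s+\delta)<0$, and let $\phi=\min\{y_+^s+y_+^{s+\delta},2\}$. For $0<y<1/2$,
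\[
\LL\phi+b\phi'\le c(s+\delta)\,y^{\delta-s}+Cy^{s-1}.
\]
Since $\delta-s<s-1$, the right side is negative in some interval $(0,\rho)$.

Let $\ve=V(\rho)/2>0$. As $V$ is nondecreasing, $\ve\phi\le V$ outside $(0,\rho)$. At a positive maximum of $\ve\phi-V$ we would have $(\LL+b\,\partial_y)(\ve\phi-V)\ge0$. By \eqref{Veq} this contradicts the strict inequality for $\phi$. So $V\ge\ve\phi$, and $A\ge\ve$.

\smallskip\noindent\underline{\it Step 4}: \emph{the ice side.} Let $d=\xi-\xi_0>0$. By \eqref{ice}, the bound $V\le Cy_+^s$ and dominated convergence,
\[
-d^{\,s}H'(\xi)=\frac{2s}\xi\int_0^\infty\frac{d^{-s}V(d\,z)}{(1+z)^{1+2s}}\,dz\longrightarrow\frac{2sA}{\xi_0}\int_0^\infty\frac{z^s\,dz}{(1+z)^{1+2s}}=\frac{\Gamma(s)\Gamma(1+s)}{\Gamma(2s)}\,\frac A{\xi_0}
\]
as $d\to0$. The assertions on H\"older regularity follow by integrating the two asymptotic formulas for $H'$ and using \eqref{smooth}, since $1-s<s$.
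\end{proof}

\section{Open problems}\label{sec8}

\begin{enumerate}
\item For $s\ge1/2$ and general bounded data, we prove only that the melting time is locally Lipschitz (Proposition \ref{lip}). Is $h(\cdot,t)$ locally $C^{1-s}$ wherever $h_0$ is smooth? Theorems \ref{critical} and \ref{super} show that no larger exponent can hold for all data.

\item For $s<1/2$ and smooth data, can the free boundary fail to be $C^2$? Our argument stops at $C^{1,1}$ because Lemma \ref{tail} gives only Lipschitz control in time of the heat received from distant points.

\item Is there a closed formula for $\xi_0$ for some $s\in(0,1)$ other than $1/2$?
\end{enumerate}

\end{document}
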